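# Joint Sparse Recovery with the Minimum Number of Measurements in the Rank-Defective Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** MUSIC recovers the support of an $n$-row matrix with $s$ nonzero rows from $m=s+1$ measurements per column, provided that the rank is $s$. We show that, for a Gaussian sensing matrix, rank of order $\ln n$ is enough. More generally, suppose that every $r$ nonzero rows are linearly independent. A polynomial-time variant of subspace-augmented MUSIC (SA-MUSIC) then succeeds with high probability whenever $m>s$ and
$$mr\ge Cs\ln\frac{en}{\min\{m-s,\,s\}}.$$
No distribution or amplitude bound is imposed on the signal, and no method can succeed in this generality with $m\le s$. We also strengthen the guarantee of Lee, Bresler, and Junge for their original algorithm. For $s\ge5$ we determine its exact restricted isometry threshold. We further show that it needs only $s+O(\ln n)$ Gaussian measurements at logarithmic rank.

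**Index Terms.** Compressed sensing, joint sparsity, multiple measurement vectors, MUSIC, restricted isometry property (RIP).

## I. Introduction

Joint sparse recovery asks for the common support of several sparse vectors observed through one $m\times n$ sensing matrix. Its difficulty depends on the support size $s$ and on the rank $r$ of the signal matrix. When $r=s$, the MUSIC method of Feng and Bresler [2] succeeds with $m=s+1$. With few snapshots or correlated sources, however, $r<s$ and MUSIC breaks down.

Three related methods address this case: SA-MUSIC by Lee, Bresler, and Junge [1], the rank-aware pursuits of Davies and Eldar [3], and compressive MUSIC by Kim, Lee, and Ye [4]. The main guarantee of [1] concerns the algorithm SA-MUSIC+SS-OMSP. Without noise, it requires a weak-1 restricted isometry constant below $r/(r+s)$. For Gaussian matrices, [1] states the asymptotic requirement $m>(1+s/r)^2s$, which is at least $4s$ even when the rank defect is one.

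Kim, Wang, and Shim [5] (see also [6]) raised the admissible constant for the same greedy rule to
$$\frac{\sqrt r}{\sqrt{s+r/4}+\sqrt{r/4}}. \tag{1.1}$$
They later found the exact constant for $r=1$ [7]. For Gaussian matrices, Blanchard and Davies [8] obtained a sufficient condition of the form $m\ge Cs(1+r^{-1}\ln n)$ for rank-aware pursuits. This still exceeds $s$ by a constant factor. Kim and Chung [9] raised the question of whether a tractable method can reach $s+1$, and proposed a two-stage pursuit to approach it.

This paper makes three contributions. First, we find the exact RIP threshold of SA-MUSIC+SS-OMSP, which is strictly larger than (1.1). Second, we analyze the same algorithm for Gaussian matrices without the RIP, and replace the oversampling factor by an additive logarithmic term. Third, and most importantly, we give a stagewise algorithm that reaches $m=s+1$ at logarithmic rank. At smaller ranks it replaces the $\ln n$ of [8] by $\ln(en/s)$. To our knowledge, this is the first polynomial-time guarantee at $m=s+1$ for arbitrary row-nondegenerate signals of rank far below $s$.

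Sections II and III fix the notation and the model. Section IV recalls SA-MUSIC, and Section V describes the new algorithm. The guarantees appear in Section VI and are compared with other work in Section VII. Proofs are in the Appendix.

## II. Notation

The field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $[n]=\{1,\dots,n\}$. A matrix $A$ has columns $a_j$, range $\mathcal R(A)$, singular values $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, spectral norm $\|A\|$, and Frobenius norm $\|A\|_F$. Column and row submatrices are written $A_J$ and $A^J$.

The orthogonal projector onto a subspace $T$ is $P_T$. We abbreviate
$$P_J^\perp=I-P_{\mathcal R(A_J)},\qquad T_J=P_J^\perp T.$$
A *standard Gaussian* matrix has independent real $\mathcal N(0,1)$ entries. The function $\bar F_q(x)=\mathbb P(\chi^2_q\ge x)$ is the chi-square tail.

## III. Problem Statement

We observe $A\in\mathbb K^{m\times n}$ and
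$$Y=AX_0+W.$$
The nonzero rows of $X_0\in\mathbb K^{n\times N}$ are indexed by a set $J_0$ of known size $s<n$. The task is to identify $J_0$. The *signal subspace* is $S=\mathcal R(AX_0)$.

As in [1], a rank-$r$ matrix $X_0^{J_0}$ is *row-nondegenerate* if every $r$ of its rows are independent. The *weak-1 restricted isometry constant* is
$$\delta^{\rm weak}_{s+1}(A;J_0)=\max_{i\notin J_0}\big\|A_{J_0\cup\{i\}}^*A_{J_0\cup\{i\}}-I\big\|.$$
It never exceeds the usual constant $\delta_{s+1}(A)$.

## IV. SA-MUSIC Revisited

SA-MUSIC+SS-OMSP [1] takes an $r$-dimensional estimate $\widehat S$ of the signal subspace. Starting from $J=\emptyset$, it performs $s-r$ greedy steps. Each step adds an index $j\notin J$ that maximizes
$$\zeta_j(\widehat S,J)=\frac{\|P_{\widehat S_J}a_j\|_2}{\|P_J^\perp a_j\|_2}.$$
It then forms $\widetilde S=\widehat S+\mathcal R(A_J)$ and adds the $r$ remaining indices with the largest values of $\|P_{\widetilde S}a_j\|_2/\|a_j\|_2$. Without noise, the greedy rule coincides with RA-ORMP [3].

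For $K=J_0\setminus J$, a weighted average gives
$$\max_{j\in K}\zeta_j(T,J)^2\ \ge\ \frac{\|P_{T_J}A_K\|_F^2}{\|P_J^\perp A_K\|_F^2}. \tag{4.1}$$
Averages of this kind are used in [1], [6], where they are bounded through extreme singular values. Those bounds degenerate as $m$ approaches $s$. For Gaussian $A$ we instead use the exact distribution of the ratio, which is concentrated enough to control every $J$ at once.

## V. Stagewise Subspace-Augmented MUSIC

We make two changes to SA-MUSIC. The greedy phase uses only half of the available rank, which keeps its scores informative until MUSIC takes over, even when $m=s+1$. It also selects indices in batches and tolerates some false ones.

**Algorithm 1 (Stagewise SA-MUSIC).** *Input:* $Y$, $A$, integers $s$ and $r$, a level $\gamma>0$, and a noise bound $\omega\ge0$.

1. Put $q=\lceil r/2\rceil$. Draw a standard Gaussian $\Omega\in\mathbb R^{N\times q}$. Set $T=\mathcal R(Y\Omega)$ and $J=\emptyset$.
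2. While $\sigma_r(P_J^\perp Y)>\omega$, perform the following *stage*.
   - Compute $\pi_j=\bar F_q(\|P_{T_J}a_j\|_2^2)$ for $j\notin J$.
   - Find the smallest $u\in[n]$ such that at least $u$ indices satisfy $\pi_j\le\gamma u$, and add all those indices to $J$. If there is no such $u$, declare failure.
3. Let $d$ be the number of singular values of $P_J^\perp Y$ above $\omega$. Let $\widetilde S$ be spanned by their left singular vectors and the columns of $A_J$. Add to $J$ the $d$ remaining indices whose columns are nearest to $\widetilde S$.
4. Return the indices of the $s$ rows of $A_J^\dagger Y$ with the largest norms.

There are at most $n$ stages, each consisting of standard matrix factorizations and a sort.

Several ingredients have precedents. Random mixing of snapshots appears in [10], the unnormalized subspace score in [3], and overselection followed by pruning in [9]. Stagewise selection with false discovery control is the idea of StOMP [11]. The linear thresholds are those of Benjamini and Hochberg [12], although we stop at the first admissible $u$ rather than the last.

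## VI. Performance Guarantees

### A. SA-MUSIC+SS-OMSP under the Weak-1 RIP

Let $\mu=\min\{r-1,s-r\}$. Let $\delta_*$ be the positive root of $s\delta^2+\mu\delta=r$, that is,
$$\delta_*=\frac{\sqrt{\mu^2+4rs}-\mu}{2s}.$$
For an $r$-dimensional subspace $\bar S\subset S$, define
$$\rho=\min\{\|P_J^\perp x\|_2:\ x\in\bar S,\ \|x\|_2=1,\ J\subset J_0,\ |J|=s-r\}.$$
If $\bar S=S$ and $A_{J_0}$ is injective, then $\rho>0$ is equivalent to row-nondegeneracy.

**Theorem 6.1.** Let $s\ge5$ and $1\le r<s$. Let $A$ have unit-norm columns and satisfy $\delta^{\rm weak}_{s+1}(A;J_0)\le\delta$. Suppose that $\widehat S$ and $\bar S\subset S$ have dimension $r$, with $\|P_{\widehat S}-P_{\bar S}\|\le\eta$ and $\rho>0$. If
$$s\,(\delta+2\eta/\rho)^2+\mu\delta<r, \tag{6.1}$$
then SA-MUSIC+SS-OMSP identifies $J_0$. In particular, $\delta<\delta_*$ suffices for noiseless row-nondegenerate signals of rank $r$.

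*Proof.* See Appendix B.

**Proposition 6.2.** Let $1\le r<s$ and $\delta_*<\delta<1$. There is a complex matrix $A$ with unit-norm columns and $\delta_{s+1}(A)=\delta$ for which SA-MUSIC+SS-OMSP fails on a noiseless row-nondegenerate signal of rank $r$. At $\delta=\delta_*$ it can fail through a tie.

*Proof.* See Appendix C.

**Remark 6.3.** The constant (1.1) is the positive root of $s\delta^2+r\delta=r$. Since $\mu<r$, it is smaller than $\delta_*$. For $r=1$, we recover the value $1/\sqrt s$ of [7]. For $r>s/2$, we have $\delta_*=r/s$. We recall this sufficient condition from the journal version of [1] and claim no novelty for it. For $2\le r\le s/2$, the threshold exceeds both $r/s$ and (1.1).

**Remark 6.4.** The noisy guarantee in the arXiv version of [1] contains no parameter such as $\rho$, but one is needed. Take $A=I$, $r=1$, and a signal with one arbitrarily small nonzero entry. Moving that entry outside $J_0$ changes the support while changing $S$ arbitrarily little.

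### B. SA-MUSIC+SS-OMSP with a Gaussian Matrix

**Theorem 6.5.** Fix $X_0$ with $X_0^{J_0}$ row-nondegenerate of rank $r<s$. Let $A$ be standard Gaussian, $W=0$, and $\epsilon\in(0,1)$. If
$$\min\Big\{m-s,\ \frac{r(m-r)}s\Big\}\ge68\ln\frac{3n}\epsilon, \tag{6.2}$$
then SA-MUSIC+SS-OMSP identifies $J_0$ with probability at least $1-\epsilon$.

*Proof.* See Appendix D.

### C. Stagewise SA-MUSIC with a Gaussian Matrix

The next theorem is our main result. It allows the rank of $X_0$ to exceed $r$, so its hypothesis on the signal is weaker than row-nondegeneracy.

**Theorem 6.6.** Let $1\le r\le s<m\le n$ and let $A$ be standard Gaussian. Fix real $X_0$ and $W$ with $\|W\|\le\omega$ and
$$\lambda:=\min_{K\subset J_0,\ |K|=r}\sigma_r(X_0^K)>0.$$
Put $f=\min\{\lceil(m-s)/2\rceil,\,s\}$ and choose $L\ge\ln(en/f)$. Suppose that
$$mr\ge1000\,sL, \tag{6.3}$$
and run Algorithm 1 with $\gamma=e^{-2L}/n$.

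1. If $\omega=0$, it identifies $J_0$ with probability at least $1-2e^{-fL}$.
2. If $\omega\le\epsilon^3\lambda/(10n^7)$ for some $\epsilon\in(0,1)$, it identifies $J_0$ with probability at least $1-2e^{-fL}-4\epsilon$.

*Proof.* See Appendix E.

The requirement $m>s$ cannot be removed, even when the signal is chosen independently of $A$ and failure is allowed with constant probability.

**Proposition 6.7.** Let $m\le s<n$, $1\le r\le s$, and $W=0$, and let $A$ be standard Gaussian. For every decoder, the infimum of its success probability over row-nondegenerate rank-$r$ signals $X_0\in\mathbb R^{n\times r}$ with $s$ nonzero rows is at most $1/(n-s+1)$.

*Proof.* See Appendix F.

### D. Implications for the Oversampling Factor

**Example 1 (original algorithm).** We have $r(m-r)/s\ge\min\{r,m-s\}$. Hence (6.2) holds once both $r$ and $m-s$ are at least $68\ln(3n/\epsilon)$. If $\ln n=o(r)$, the oversampling factor $(1+s/r)^2$ of [1] becomes $1+o(1)$.

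**Example 2 (minimum number of measurements).** Take $m=s+1$, so that $f=1$. Without noise, Algorithm 1 succeeds with probability at least $1-\epsilon$ whenever $r\ge1000\ln(en/\epsilon)$.

**Example 3 (small rank).** For $m=(1+\theta)s$ with $0<\theta\le1$, it suffices that $r\ge1000\ln(2en/(\theta s))$. This rank is bounded when $n/s$ and $\theta$ are fixed. At any rank, it suffices that
$$m\ge\max\Big\{3s,\ \frac{1000\,s}{r}\ln\frac{en}s\Big\}.$$

## VII. Discussion

### A. Comparison to Uniform Guarantees

Recovering all $s$-sparse signals of rank $r$ with one matrix requires $m\ge2s-r+1$ [3]. Theorems 6.5 and 6.6 go below this bound because, like [8] and [13], they hold for each fixed signal. Theorem 6.1 is deterministic, like the guarantee in [1] that it improves.

### B. Comparison to Methods with a Signal Prior

Message passing has been analyzed for jointly sparse signals with a known prior [14]. With spatially coupled matrices and a known limiting signal distribution, it needs only $s+o(n)$ measurements [15]. These results are asymptotic. The noiseless part of Theorem 6.6 holds in finite dimensions and permits arbitrary row norms and condition numbers.

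### C. Limitations

The constant 1000 and the inverse-polynomial noise tolerance are not optimized, so Theorem 6.6 applies only to large problems. We do not claim that (6.3) is necessary for efficient recovery. The proofs of Theorems 6.5 and 6.6 use rotation invariance and do not cover partial Fourier matrices.

## Appendix

### A. Lemmata

**Lemma A.1.** If $\dim T'\le\dim T$ and every unit vector of $T$ is within distance $\theta$ of $T'$, then $\|P_T-P_{T'}\|\le\theta$.

*Proof.* The case $\theta\ge1$ is trivial. Otherwise $P_{T'}$ is injective on $T$, so the dimensions agree. For equal dimensions, both $\|P_T-P_{T'}\|$ and $\|(I-P_{T'})P_T\|$ equal the sine of the largest principal angle. ∎

**Lemma A.2.** Let $J$ and $K$ be disjoint. If $\alpha\|x\|_2\le\|A_{J\cup K}x\|_2\le\beta\|x\|_2$ for all $x$, then $P_J^\perp A_K$ obeys the same bounds.

*Proof.* Use $\|P_J^\perp A_Kx\|_2=\min_z\|A_Kx+A_Jz\|_2$. ∎

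**Lemma A.3.** Let $B\in\mathbb R^{M\times k}$ be standard Gaussian, and let $Z$ be a fixed matrix with $k$ rows and rank $q\le M$. Put $P=P_{\mathcal R(BZ)}$. Then
$$\|PB\|_F^2\sim\chi^2_{qk+q(M-q)},\qquad \|(I-P)B\|_F^2\sim\chi^2_{(M-q)(k-q)},$$
and these two variables are independent.

*Proof.* Choose an orthogonal matrix $[U,V]$ with $\mathcal R(U)=\mathcal R(Z)$. Then $BU$ and $BV$ are independent standard Gaussian matrices, and $P$ is a function of $BU$. The two variables equal $\|BU\|_F^2+\|PBV\|_F^2$ and $\|(I-P)BV\|_F^2$. Given $BU$, the two terms containing $BV$ are independent chi-squares with $q(k-q)$ and $(M-q)(k-q)$ degrees of freedom. Finally, $\|BU\|_F^2\sim\chi^2_{qM}$. ∎

**Lemma A.4.** The following tail bounds hold.

(a) [16, Lemma 1] For $x>0$, each of the events $\chi^2_D\ge D+2\sqrt{Dx}+2x$ and $\chi^2_D\le D-2\sqrt{Dx}$ has probability at most $e^{-x}$.

(b) Let $U\sim\chi^2_{Dz}$ and $V\sim\chi^2_{D(1-z)}$ be independent, with $0<z<1$. Put $\vartheta(x)=\arcsin\sqrt x$. For $t>0$ and either sign,
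$$\mathbb P\Big(\pm\Big[\vartheta\Big(\frac U{U+V}\Big)-\vartheta(z)\Big]\ge t\Big)\le e^{-Dt^2/2}.$$

(c) If $G\in\mathbb R^{M\times k}$ is standard Gaussian and $k\le\min\{M,n\}$, then
$$\mathbb P\big(\sigma_k(G)\le\epsilon n^{-5/2}\big)\le n(\epsilon/n^2)^{M-k+1}.$$

*Proof.* For (b), let $y\in(0,1)$ satisfy $\vartheta(y)=\vartheta(z)\pm t$. If there is no such $y$, the probability is zero. Put $\tau=(y-z)/(2y(1-y))$. The probability is at most
$$\mathbb Ee^{\tau((1-y)U-yV)}=\Big[\Big(\frac yz\Big)^{z/2}\Big(\frac{1-y}{1-z}\Big)^{(1-z)/2}\Big]^D.$$
By the weighted AM–GM inequality, the bracket is at most $\sqrt{yz}+\sqrt{(1-y)(1-z)}=\cos t\le e^{-t^2/2}$.

For (c), $\sqrt k\,\sigma_k(G)$ is at least the smallest distance from a column to the span of the others. Each such distance has law $\chi_{M-k+1}$, and $\mathbb P(\chi_d\le x)\le x^d$. A union bound finishes the proof. ∎

### B. Proof of Theorem 6.1

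By (6.1), $\delta<\delta_*<1$. Put $c=1-\delta$ and $w=r-\mu\delta>0$. Fix $J\subset J_0$ with $t=|J|<s-r$. Write
$$K=J_0\setminus J,\qquad B=P_J^\perp A_K,\qquad P=P_{\bar S_J},\qquad\zeta_j=\zeta_j(\bar S,J).$$
Since $\rho>0$, the subspace $\bar S_J\subset\mathcal R(B)$ has dimension $r$. We first prove that
$$\max_{j\in K}\zeta_j-\zeta_i\ge\sqrt{w/s}-\delta\qquad\text{for all }i\notin J_0. \tag{A.1}$$

*The score of a false index.* Let $b=P_J^\perp a_i$. Choose a unit vector $v\in\bar S_J$ with $x:=v^*b=\|Pb\|_2$. Let $u$ be the unit vector along the component of $b$ orthogonal to $\mathcal R(B)$, which is nonzero by Lemma A.2. Put
$$y=u^*b>0,\qquad\xi=\|B^*v\|_2^2,\qquad\nu=x^2+y^2,\qquad z=x^2/\nu.$$
Then $\nu\le\|b\|_2^2\le1$ and $\zeta_i^2\le z$. Lemma A.2 gives $\xi\ge c$.

The compression of $BB^*+bb^*$ to the span of $v$ and $u$ is
$$H=\begin{pmatrix}\xi+x^2&xy\\xy&y^2\end{pmatrix},\qquad\operatorname{tr}H=\xi+\nu,\qquad\det H=\xi\nu(1-z).$$
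Both vectors lie in $\mathcal R([B,b])$. By Lemma A.2, the eigenvalues of $H$ therefore lie in $[1-\delta,1+\delta]$. It follows that
$$1-z\ge\frac{4\det H}{(\operatorname{tr}H)^2}\ge1-\delta^2,\qquad 0\le\det(H-cI)=(\xi-c)(\nu-c)-\xi\nu z.$$
Since $1-c/\nu\le\delta$, we obtain
$$\zeta_i\le\delta,\qquad\zeta_i\le g:=\sqrt{\delta(1-c/\xi)}. \tag{A.2}$$
The first bound is known from [5]. The same argument with $J=\emptyset$, and with $\mathcal R(A_{J_0})$ in place of $\bar S$, gives
$$\|P_{\mathcal R(A_{J_0})}a_i\|_2\le\delta. \tag{A.3}$$

*Case $s<2r$.* Here $\mu=s-r$, so $(s-r)(1+\delta)=s-w$. We have
$$\|(I-P)B\|_F^2\le(s-t-r)(1+\delta),$$
$$\|B\|_F^2=s-\|P_{\mathcal R(A_J)}A_{J_0}\|_F^2\ge s-t(1+\delta)>0.$$
By (4.1),
$$\max_{j\in K}\zeta_j^2\ge1-\frac{(s-t-r)(1+\delta)}{s-t(1+\delta)}=\frac w{s-t(1+\delta)}\ge\frac ws.$$
Together with (A.2), this proves (A.1).

*Case $s\ge2r$.* Here $w=1+(r-1)c$. Extending $v$ to an orthonormal basis of $\bar S_J$ gives $\|PB\|_F^2\ge\xi+(r-1)c$. Since $\|B\|_F^2\le s$,
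$$\max_{j\in K}\zeta_j\ge h:=\sqrt{(w+\xi-1)/s}.$$
If $\xi\ge1$, then (A.1) follows.

Suppose that $\xi<1$. Then $\delta>0$, $g\le\delta$, and $h\ge\sqrt{\xi w/s}$. Taking differences of squares gives
$$\sqrt{w/s}-h\le\frac{1-\xi}{2\sqrt{sw\xi}},\qquad\delta-g\ge\frac{c(1-\xi)}{2\xi}.$$
Thus (A.1) follows if $c\sqrt{sw}\ge1$. This expression decreases in $\delta$ and equals $s\delta_*(1-\delta_*)$ at $\delta_*$. The equation for $\delta_*$ gives $1\le s\delta_*^2\le r\le s/2$. By concavity on $[1/\sqrt s,1/\sqrt2]$,
$$s\delta_*(1-\delta_*)\ge\min\{\sqrt s-1,\ s(\sqrt2-1)/2\}>1$$
for $s\ge5$. This proves (A.1).

*Perturbation and completion.* Let $J\subset J_0$ with $|J|\le s-r$. Every unit vector of $\bar S_J$ is the projection of a vector of $\bar S$ with norm at most $1/\rho$. Lemma A.1 therefore gives
$$\|P_{\widehat S_J}-P_{\bar S_J}\|\le\eta/\rho.$$
Each score changes by at most $\eta/\rho$ when $\widehat S$ replaces $\bar S$. By (6.1) and (A.1), every greedy step selects an index of $J_0$.

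After $s-r$ steps, $\bar S+\mathcal R(A_J)=\mathcal R(A_{J_0})$ by dimension. Hence $\|P_{\widetilde S}-P_{\mathcal R(A_{J_0})}\|\le\eta/\rho$. The MUSIC scores are at least $1-\eta/\rho$ on $J_0$. By (A.3), they are at most $\delta+\eta/\rho$ elsewhere. Since (6.1) implies $\delta+2\eta/\rho<1$, the output is $J_0$. ∎

### C. Proof of Proposition 6.2

Let $\phi_0,\dots,\phi_{s-1}$ be the orthonormal Fourier basis of $\mathbb C^s$. Set $G=\sum_l g_l\phi_l\phi_l^*$, where
$$g_0=1,\qquad g_l=1-\frac{\mu\delta_*}{r-1}\quad(1\le l<r),\qquad g_l=1+\frac{\mu\delta_*}{s-r}\quad(r\le l<s).$$
The matrix $G$ has trace $s$ and constant diagonal, so its diagonal entries are 1. For $\delta\in[\delta_*,1)$, take $J_0=[s]$ and
$$A=\begin{pmatrix}G^{1/2}&\delta\phi_0\\0&\sqrt{1-\delta^2}\end{pmatrix},\qquad X_0^{J_0}=[\phi_0,\dots,\phi_{r-1}].$$
The columns of $A$ have unit norm. The eigenvalues of $A^*A$ are $1\pm\delta$ and $g_1,\dots,g_{s-1}$, so $\delta_{s+1}(A)=\delta$. The signal is row-nondegenerate by the Vandermonde determinant.

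At the first step, each true index has squared score
$$\frac1s\sum_{l<r}g_l=\frac{r-\mu\delta_*}s=\delta_*^2.$$
The false index has squared score $\delta^2$. It wins if $\delta>\delta_*$ and ties if $\delta=\delta_*$. The algorithm never removes a selected index. ∎

### D. Proof of Theorem 6.5

Put $\ell=\ln(3n/\epsilon)$. For $J\subset J_0$ with $k=s-|J|>r$, define
$$M=m-s+k,\qquad z_0=\frac rM,\qquad z_1=1-\Big(1-\frac rM\Big)\Big(1-\frac rk\Big).$$

*True indices.* Let $K=J_0\setminus J$. Given $A_J$, the matrix $P_J^\perp A_K$ is standard Gaussian in an $M$-dimensional space, and $X_0^K$ has rank $r$. Apply (4.1), Lemma A.3, and Lemma A.4(b) with $D=Mk$. Except with probability $e^{-k\ell}$,
$$\max_{j\in K}\arcsin\zeta_j(S,J)\ge\vartheta(z_1)-\sqrt{2\ell/M}.$$
This holds for all such $J$ except with probability $\sum_{k\ge1}s^ke^{-k\ell}\le\epsilon/2$.

*False indices.* Following Tropp and Gilbert [13], consider the run in which only indices of $J_0$ may be selected. Its sets $J$ depend only on $A_{J_0}$. For $i\notin J_0$, apply Lemma A.4(b) conditionally on $A_{J_0}$, with $D=M$. At each step, except with probability $e^{-2\ell}$,
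$$\arcsin\zeta_i(S,J)\le\vartheta(z_0)+2\sqrt{\ell/M}.$$
The union over indices and steps has probability at most $n^2e^{-2\ell}\le\epsilon/2$.

*Separation.* With $v=(k-r)/M\le1$, direct substitution gives
$$\sin\big(\vartheta(z_1)-\vartheta(z_0)\big)=\sqrt{\frac{r(M-r)}{Mk}}\,\big(\sqrt{1+v}-\sqrt v\big).$$
The quantity $r(M-r)/k=r+r(m-s-r)/k$ is monotone in $k$. Its values at $k=r$ and $k=s$ are the two terms in (6.2). Therefore
$$\sqrt M\big(\vartheta(z_1)-\vartheta(z_0)\big)\ge(\sqrt2-1)\sqrt{68\ell}>(2+\sqrt2)\sqrt\ell.$$
So the actual run agrees with the restricted run and produces $\widetilde S=\mathcal R(A_{J_0})$. Since $m>s$, almost surely no other column lies in this subspace. ∎

### E. Proof of Theorem 6.6

Put $p=m-s$, so that $2f\le p+1$. Call $J\subset[n]$ *admissible* if $|J\setminus J_0|<f$. For such a set, write
$$K=J_0\setminus J,\qquad k=|K|,\qquad B=P_J^\perp A_K.$$
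Since $\Omega$ is independent of $A$, almost surely $\dim T_J=q$ for every $J$ that satisfies the loop condition.

**Step 1: Conditioning.** Define
$$\alpha=\min_{F\subset[n]\setminus J_0,\ |F|=f}\sigma_{s+f}(A_{J_0\cup F}),\qquad\beta=\|A\|_F,$$
$$\lambda'=\min_{I\subset J_0,\ |I|=r}\sigma_q(X_0^I\Omega),\qquad\omega'=\|W\Omega\|.$$
We will work on the event
$$\alpha,\lambda'>0,\qquad10\beta\omega'\le\alpha\lambda',\qquad10\beta\omega\le\alpha^2\lambda. \tag{A.4}$$
If $\omega=0$, this event has probability one. Otherwise, each of the following bounds fails with probability at most $\epsilon$:
$$\alpha\ge\epsilon n^{-5/2},\qquad\lambda'\ge\lambda\epsilon n^{-5/2},\qquad\beta\le n/\sqrt\epsilon,\qquad\omega'\le n\omega/\sqrt\epsilon.$$

For the first bound, apply Lemma A.4(c) to at most $n^f$ matrices, with exponent $p-f+1\ge f$. For the second, $\sigma_q(X_0^I\Omega)$ is at least $\lambda$ times the smallest singular value of an $r\times q$ standard Gaussian matrix. There are at most $n^r$ sets $I$, and the exponent is $r-q+1\ge(r+1)/2$. The last two bounds follow from Markov's inequality for squared Frobenius norms.

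The assumed bound on $\omega$ now gives (A.4) with probability at least $1-4\epsilon$. Since $\alpha\le\beta$, (A.4) also gives $10\omega\le\alpha\lambda$.

For admissible $J$, we have $P_J^\perp Y=BX_0^K+P_J^\perp W$. Lemma A.2 bounds the singular values of $B$ below by $\alpha$. If $k\ge r$, then $\sigma_r(BX_0^K)\ge\alpha\lambda$. If $k<r$, then $BX_0^K$ has rank $k$, and its nonzero singular values are at least $\alpha\lambda$. By Weyl's inequality, the loop continues exactly when $k\ge r$. When it stops, $d=k$.

**Step 2: The missing columns carry excess energy.** Fix an admissible $J$ with $k\ge r$. Put
$$M=m-|J|,\qquad\Delta=q(M-q),\qquad\kappa=\max\{k,f\}.$$
Since $q\le(k+1)/2$ and $|J\setminus J_0|\le(p-1)/2$, we have $M-q\ge(k+p)/2$.

We also have $(k+p)/\kappa\ge2m/(3s)$. Indeed, if $\kappa=k$, the ratio is at least $m/s$. If $\kappa=f$, it is at least $\max\{2,p/s\}\ge\frac23(1+p/s)$. Hence $\Delta\ge\kappa rm/(6s)$, and with (6.3) we obtain
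$$qk\le2\Delta,\qquad\kappa L\le0.006\,\Delta,\qquad\Delta\ge166. \tag{A.5}$$
Since $x\ln(en/x)$ increases on $(0,n]$, we also have
$$k\ln(en/k)\le\kappa\ln(en/\kappa)\le\kappa L. \tag{A.6}$$

Let $\bar P_J$ project onto $\mathcal R(BX_0^K\Omega)$. Almost surely $X_0^K\Omega$ has rank $q$. Conditionally on $\Omega$ and $A_J$, Lemma A.3 gives $\|\bar P_JA_K\|_F^2\sim\chi^2_{qk+\Delta}$. By Lemma A.4(a) and (A.5), except with probability $e^{-4\kappa L}$,
$$\|\bar P_JA_K\|_F^2\ge qk+\Delta-2\sqrt{12\Delta\kappa L}\ge qk+0.46\,\Delta. \tag{A.7}$$
For each $k$, there are at most $(en/k)^k(en/f)^f\le e^{2\kappa L}$ admissible sets. So (A.7) holds for all admissible $J$ with $k\ge r$, except with probability at most
$$\sum_{k\ge1}e^{-2\kappa L}\le e^{-fL}\sum_{k\ge1}e^{-kL}\le e^{-fL}.$$

**Step 3: Every stage makes progress.** Assume (A.4) and (A.7). We claim that a stage starting from an admissible $J$ with $k\ge r$ ends at some $u\le k$.

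Suppose not. Then, for every $u\le k$, the $u$-th smallest value of $\pi_j$ over $j\in K$ exceeds $\gamma u$. By Lemma A.4(a), the corresponding column satisfies
$$\|P_{T_J}a_j\|_2^2\le q+2\sqrt{qx_u}+2x_u,\qquad x_u=\ln\frac1{\gamma u}>0.$$
Using $k!\ge(k/e)^k$, (A.6), and (A.5), we get
$$\sum_{u\le k}x_u\le2kL+k\ln(en/k)\le3\kappa L\le0.018\,\Delta.$$
Summing over $u$ and applying the Cauchy–Schwarz inequality gives
$$\|P_{T_J}A_K\|_F^2\le qk+2\sqrt{0.036}\,\Delta+0.036\,\Delta\le qk+0.42\,\Delta.$$
Comparison with (A.7) yields
$$\|\bar P_JA_K\|_F-\|P_{T_J}A_K\|_F\ge\frac{0.04\,\Delta}{2\sqrt{3\Delta}}>0.1.$$

On the other hand, $\sigma_q(BX_0^K\Omega)\ge\alpha\lambda'$, and $P_J^\perp Y\Omega$ differs from $BX_0^K\Omega$ by at most $\omega'$ in norm. Lemma A.1 gives $\|P_{T_J}-\bar P_J\|\le\omega'/(\alpha\lambda')$. The difference above is therefore at most $\beta\omega'/(\alpha\lambda')\le0.1$, a contradiction.

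**Step 4: Few false indices are selected.** This step is not conditioned on the preceding events. Divide each stage into *trials*, one for each value $u=1,2,\dots$ that it examines. Number the trials consecutively over the whole run. An index $i\notin J_0\cup J$ is *hit* in the trial $(J,u)$ if
$$\gamma(u-1)<\pi_i\le\gamma u. \tag{A.8}$$
The false indices added by a completed stage are exactly those hit during it. In particular, no index is hit twice.

We claim that
$$\mathbb P(\text{at least $f$ hits in the first $n$ trials})\le\binom nf n^f\gamma^f\le e^{-fL}. \tag{A.9}$$
On this event, list the first $f$ hits as $(t_1,i_1),\dots,(t_f,i_f)$, ordered by trial number and then by index. There are at most $\binom nf n^f$ possible lists.

Fix one list. Simulate the loop using the actual values $\pi_j$ for $j\in J_0$, but declare that $i_l$ is hit in trial $t_l$ and that no other hit occurs. At simulated trial $t$, the pair $(J,u)$ and the subspace $T_J$ depend only on $A_{J_0}$, $\Omega$, and the columns $a_{i_l}$ with $t_l<t$.

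If the fixed list is the actual one, the simulation and the algorithm have the same $(J,u)$ in trials $1,\dots,t_f$. Thus, for each $l$, the simulation reaches trial $t_l$ and $a_{i_l}$ satisfies (A.8) there.

Reveal $A_{J_0}$ and $\Omega$, and then $a_{i_1},\dots,a_{i_f}$ in order. When $a_{i_l}$ is revealed, it is independent of the simulated subspace at trial $t_l$. Its value $\pi_{i_l}$ is therefore conditionally uniform on $(0,1)$, and (A.8) has conditional probability at most $\gamma$. So the list occurs with probability at most $\gamma^f$. This proves the first inequality in (A.9). The second follows from $\binom nf\le e^{fL}$ and $n\gamma=e^{-2L}$.

**Step 5: Termination and completion.** Assume that (A.4) holds, that (A.7) holds for all relevant $J$, and that the first $n$ trials contain fewer than $f$ hits. These events hold together with the probability stated in the theorem.

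Suppose that a stage starts from an admissible $J$ after at most $|J|$ trials, as the first stage does. By Step 3, it takes $u\le k$ trials. The total number of trials is then at most $|J|+k\le n$, so the new set is admissible. The stage adds at least $u$ indices, so the trial count remains at most the size of the set. By induction and Step 1, the loop ends at an admissible $J$ with $d=k<r$.

If $k=0$, nothing is added in line 3 of the algorithm. If $k>0$, let $U$ be the span of the top $k$ left singular vectors of $P_J^\perp Y$. Then $\|(I-P_U)BX_0^K\|\le2\omega$. Since $\mathcal R(BX_0^K)=\mathcal R(B)$ and $\sigma_k(BX_0^K)\ge\alpha\lambda$, Lemma A.1 gives
$$\|P_{\widetilde S}-P_{\mathcal R(A_{J\cup J_0})}\|=\|P_U-P_{\mathcal R(B)}\|\le\frac{2\omega}{\alpha\lambda}\le\frac\alpha{5\beta}.$$
Columns indexed by $K$ are thus within $\alpha/5$ of $\widetilde S$. Any column outside $J\cup J_0$ is at distance at least $\alpha$ from $\mathcal R(A_{J\cup J_0})$, because $|J\setminus J_0|+1\le f$. Its distance from $\widetilde S$ is at least $4\alpha/5$. Hence line 3 adds exactly $K$.

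The final set $J$ is admissible and contains $J_0$. Therefore $A_J^\dagger Y=X_0^J+A_J^\dagger W$. Each row of the error has norm at most $\omega/\alpha\le\lambda/10$, while each nonzero row of $X_0$ has norm at least $\lambda$. The output is $J_0$. ∎

### F. Proof of Proposition 6.7

Put $I=[s-1]$ and let $J_0=I\cup\{j\}$, with $j$ uniform on $\{s,\dots,n\}$. Let $X_0^I$ be standard Gaussian. Let row $j$ be $e^{-t}g^*$, where $g\in\mathbb R^r$ is standard Gaussian and $t$ is uniform on $[R,2R]$. All choices are independent. The signal is almost surely row-nondegenerate of rank $r$.

Fix $A$ with every $m$ columns independent, and write $a_j=A_Ic_j+h_jv$. If $m=s$, take $v$ to be a unit normal to $\mathcal R(A_I)$, so that $h_j\ne0$. If $m<s$, take $v=0$ and $h_j=1$. Then
$$Y=A_I(X_0^I+e^{-t}c_jg^*)+h_je^{-t}vg^*.$$

Let $R\to\infty$. Deleting the term $e^{-t}c_jg^*$ changes the law by $o(1)$ in total variation, because given $(t,g)$ it is a vanishing shift of a Gaussian matrix. Replacing $h_j$ by 1 then changes the law by at most $|\ln|h_j||/R$, because its sign is absorbed by $g$ and its modulus shifts $t$.

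The resulting law does not depend on $j$. Every decoder thus succeeds with probability at most $1/(n-s+1)+o(1)$. Averaging over $A$ by bounded convergence proves the claim. ∎
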